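\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\tr}{\mathsf{trace}}
\newcommand{\tp}{{\mathsf{T}}}
\newcommand{\DMM}{D^{\mathrm{MM}}}
\newcommand{\cpi}{\check{\pi}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow{\ d.\ }}

\begin{document}

\title{Asymptotic Statistics of the Mismatched Divergence via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mismatched test is a generalized likelihood-ratio test of a known distribution on a finite alphabet against a $d$-dimensional family. Unnikrishnan, Huang, Meyn, Surana and Veeravalli identified the asymptotic bias, variance and law of its test statistic under both hypotheses. In this paper a short proof of their theorem is given. Once a linear term is removed, the statistic is a convex function of the empirical distribution. It lies between zero and the Kullback-Leibler divergence, and it vanishes on a small ball normal to the family. These properties give its quadratic expansion together with the domination needed for convergence of moments. The proof uses no implicit function theorem, no Hessian and no expansion of the maximum-likelihood estimate. It also closes a gap in the original argument, where a local stationary point is taken to be the global maximizer.
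\end{abstract}

\section{Introduction and Background}

Observations $Z_1,Z_2,\ldots$ are drawn i.i.d.\ from a finite alphabet $\Z$, and one must decide whether their marginal is a known distribution $\pi^0$ (the \textit{null hypothesis}) or a different distribution $\pi^1$ (the \textit{alternate hypothesis}). Let $\Gamma^n$ be the empirical distribution of the first $n$ observations. Hoeffding's test \cite{hoe65} compares the Kullback-Leibler (K-L) divergence $D(\Gamma^n\|\pi^0)$ with a threshold. The \textit{mismatched test} of \cite{uhmsv} uses $\DMM(\Gamma^n\|\pi^0)$ instead, where
\begin{equation}
\DMM(\mu\|\pi^0):=\sup_{r\in\R^d}\bigl\{\mu(f_r)-\Lambda_{\pi^0}(f_r)\bigr\}.
\label{e:DMM}
\end{equation}
Here $\{f_r:r\in\R^d\}$ is a given class of real functions on $\Z$, $\mu(f):=\sum_z\mu(z)f(z)$, and $\Lambda_\mu(f):=\log\mu(e^f)$. The main theorem of that paper \cite[Theorem III.2]{uhmsv} states that under the null hypothesis $n\DMM(\Gamma^n\|\pi^0)$ has asymptotic law $\half\chi^2_d$, mean $d/2$ and variance $d/2$, whatever the alphabet size. It also gives the corresponding limits under an alternate hypothesis.

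The original proof applies the implicit function theorem to the first-order condition in \eqref{e:DMM} and computes the Hessian of $\DMM$. It then uses separate lemmas for the limit law and for the moments, the latter based on a fourth-moment computation and a large deviations estimate.

The limit law is a form of Wilks' theorem \cite{wil38}. Chernoff \cite{che54} described such limits through squared distances to tangent cones, and Birch \cite{bir64} treated multinomial models using first derivatives only. Paninski \cite{pan03} bounded the mean of the Hoeffding statistic by comparison with Pearson's statistic, and Agrawal \cite{agr20} obtained the limits of all its moments by uniform integrability. We use both of these devices.

These results do not by themselves give the theorem of \cite{uhmsv}. The classical arguments rely on consistency of the maximum-likelihood (ML) estimate. Birch secures it by \textit{strong identifiability}: parameters far from the true one must give distributions far from the true one. The hypothesis in \cite{uhmsv} is instead that the maximizer in \eqref{e:DMM} exists and is unique for each $\mu$ near the true distribution. This does not say where the maximizer lies, and the original proof identifies it with the nearby stationary point without an argument.

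The proof given here never locates the ML estimate. It needs only that, for small perturbations of the true distribution \textit{normal} to the family, the true parameter remains optimal. Convexity then gives a sharp upper bound on the statistic, and one trial parameter gives the matching lower bound. For a linear function class the fact about normal perturbations is immediate. In general it follows from a dimension count.

That fact concerns the logarithmic Voronoi cell of the true distribution. Alexandr and Heaton \cite{alehea21} showed that such cells are convex and, at smooth points, lie in the normal space; we need a local reverse inclusion. Our proof of it adapts two known arguments. The first is that uniqueness of projections gives continuity and then differentiability: see Federer \cite{fed59} for Euclidean distance, Bauschke et al.\ \cite{bwyy09} for Bregman distances to closed sets, and Danskin \cite{dan66}. The second is the tilting of a supporting hyperplane from Aleksandrov's theory of the Monge-Amp\`ere equation \cite{gut01}.

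Section~\ref{s:mm} isolates the convex part of the statistic. Section~\ref{s:var} states and proves the theorem and its extension to a misspecified linear class, and then discusses the assumptions. Section~\ref{s:conc} concludes. The two lemmas that we need are proved in the appendix.

\section{Mismatched Divergence}
\label{s:mm}

Letters outside the support of $\pi^0$ are never observed in the settings considered below, so we delete them. The \textit{twisted distributions}
\[
\cpi^r:=\pi^0\exp\bigl(f_r-\Lambda_{\pi^0}(f_r)\bigr),\qquad r\in\R^d,
\]
then have full support. Fix $r^*\in\R^d$ and put
\[
\pi:=\cpi^{r^*},\qquad L:=\log(\pi/\pi^0),\qquad \ell_r:=\log(\cpi^r/\pi).
\]
Thus $\ell_{r^*}=0$ and $\pi(e^{\ell_r})=1$.

Real functions on $\Z$ form a Euclidean space with inner product $\ip{f}{g}:=\pi(fg)$ and norm $\|\cdot\|$. Let $V:=\{u:\pi(u)=0\}$. Every distribution on $\Z$ can be written as $\mu=(1+u)\pi$ with $u\in V$. Define
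\begin{equation}
h(u):=\sup_{r\in\R^d}\ip{1+u}{\ell_r},\qquad u\in V.
\label{e:h}
\end{equation}
This is a supremum of affine functions, one of which is zero. Hence $h\colon V\to[0,\infty]$ is convex.

\begin{proposition}
\label{t:basic}
For any distribution $\mu=(1+u)\pi$,
\begin{gather}
\DMM(\mu\|\pi^0)=\mu(L)+h(u),
\label{e:decomp}\\
0\le h(u)\le D(\mu\|\pi)\le\|u\|^2 .
\label{e:dom}
\end{gather}
The maximizers in \eqref{e:DMM}, the maximizers in \eqref{e:h}, and the minimizers of $r\mapsto D(\mu\|\cpi^r)$ are the same.
\end{proposition}

\begin{IEEEproof}
We have $f_r-\Lambda_{\pi^0}(f_r)=L+\ell_r$, and
\[
\ip{1+u}{\ell_r}=\mu(\ell_r)=D(\mu\|\pi)-D(\mu\|\cpi^r).
\]
These identities give everything except the last inequality in \eqref{e:dom}. For that one,
\[
D(\mu\|\pi)=\pi\bigl((1+u)\log(1+u)\bigr)\le\pi\bigl((1+u)u\bigr)=\|u\|^2 .
\]
\end{IEEEproof}

\section{Asymptotic Statistics}
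\label{s:var}

The following conditions refer to the parameter $r^*$ and the distribution $\pi$ fixed above.

\medskip
\noindent\textbf{Assumptions}
\begin{enumerate}
\item[\textbf{(A1)}] For each $z\in\Z$, the map $r\mapsto f_r(z)$ is $C^1$.
\item[\textbf{(A2)}] For every $\mu$ in some open neighborhood $B$ of $\pi$ in the simplex, \eqref{e:DMM} has exactly one maximizer $r(\mu)$.
\item[\textbf{(A3)}] The functions $1,\psi_1,\ldots,\psi_d$ on $\Z$ are linearly independent, where $\psi:=\nabla_rf_r|_{r=r^*}$.
\end{enumerate}
\medskip

These are the assumptions of \cite{uhmsv}, with $C^2$ relaxed to $C^1$. When $\pi\ne\pi^0$, (A2) is stated in the form that the proof in \cite{uhmsv} uses; Section~\ref{s:interp} explains why it must be read this way.

\begin{theorem}
\label{t:main}
Let the observations be i.i.d.\ with marginal $\pi$, where $\log(\pi/\pi^0)=f_{r^*}$, and assume (A1)--(A3). The following limits hold as $n\to\infty$.
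\begin{enumerate}
\item[(i)] If $\pi=\pi^0$, then
\begin{align*}
\E[n\DMM(\Gamma^n\|\pi^0)]&\to\half d,\\
\Var[n\DMM(\Gamma^n\|\pi^0)]&\to\half d,\\
n\DMM(\Gamma^n\|\pi^0)&\tod\half\chi^2_d .
\end{align*}
\item[(ii)] If $\pi=\pi^1\ne\pi^0$ and $\sigma_1^2:=\Var_{\pi^1}(f_{r^*})$, then
\begin{align*}
\E\bigl[n\bigl(\DMM(\Gamma^n\|\pi^0)-D(\pi^1\|\pi^0)\bigr)\bigr]&\to\half d,\\
\Var\bigl[\sqrt n\,\DMM(\Gamma^n\|\pi^0)\bigr]&\to\sigma_1^2,\\
\sqrt n\bigl(\DMM(\Gamma^n\|\pi^0)-D(\pi^1\|\pi^0)\bigr)&\tod\mathcal N(0,\sigma_1^2).
\end{align*}
\end{enumerate}
\end{theorem}

The same argument gives the extension \cite[Theorem III.3]{uhmsv}, in which the class is linear and $\pi^1$ need not be a twisted distribution. Write $\Sigma_\mu$ for the covariance matrix of $\psi$ under $\mu$.

\begin{theorem}
\label{t:linear}
Let $f_r=r^\tp\psi$, and let the observations be i.i.d.\ with a marginal $\pi^1$ that is absolutely continuous with respect to $\pi^0$. Suppose that $r^*$ attains the supremum defining $\DMM(\pi^1\|\pi^0)$, and that $1,\psi_1,\ldots,\psi_d$ are linearly independent on the support of $\pi^1$. Then the limits of Theorem~\ref{t:main}(ii) hold with $D(\pi^1\|\pi^0)$ replaced by $\DMM(\pi^1\|\pi^0)$ and with $d$ replaced by $\tr(\Sigma_{\pi^1}\Sigma_\pi^{-1})$, where $\pi=\cpi^{r^*}$.
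\end{theorem}

Under (A1) the map $r\mapsto\ell_r$ is $C^1$, and its gradient at $r^*$ is $\bar\psi:=\psi-\pi(\psi)$. Under (A3) the \textit{tangent space}
\[
T:=\{\theta^\tp\bar\psi:\theta\in\R^d\}\subset V
\]
has dimension $d$. Let $\Pi$ be the orthogonal projection onto $T$. The proofs rest on two deterministic lemmas.

\begin{lemma}
\label{t:flat}
Under (A1)--(A3) there is $\rho>0$ such that
\begin{equation}
h(w)=0\quad\text{for all $w\in V$ with $w\perp T$ and $\|w\|\le\rho$.}
\label{e:flat}
\end{equation}
\end{lemma}

\begin{lemma}
\label{t:quad}
If (A1), (A3) and \eqref{e:flat} hold, then
\[
h(u)=\half\|\Pi u\|^2+o(\|u\|^2)\qquad\text{as $u\to0$ in $V$.}
\]
The lower bound in this expansion needs only (A1) and (A3).
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
Let $U_n:=(\Gamma^n-\pi)/\pi\in V$. For $g\in V$, the quantity $\ip{U_n}{g}=\frac1n\sum_{i\le n}g(Z_i)$ has mean zero and variance $\|g\|^2/n$. By the Central Limit Theorem, $\sqrt n\,U_n$ converges in distribution to a standard Gaussian vector $W$ in $V$. Lemmas~\ref{t:flat} and~\ref{t:quad}, with Slutsky's theorem, give
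\begin{equation}
n\,h(U_n)\tod\half\|\Pi W\|^2\sim\half\chi^2_d .
\label{e:lim}
\end{equation}
By \eqref{e:dom} we have $0\le n\,h(U_n)\le n\|U_n\|^2$. Each moment of the right side is bounded in $n$, by Hoeffding's inequality \cite{hoe63}:
\[
\mathsf P\bigl\{\sqrt n\,|\Gamma^n(z)-\pi(z)|\ge t\bigr\}\le2e^{-2t^2},\qquad z\in\Z .
\]
So every power of $n\,h(U_n)$ is uniformly integrable, and all moments converge in \eqref{e:lim}. In particular the mean and the variance both tend to $d/2$.

Now \eqref{e:decomp} reads
\begin{equation}
\DMM(\Gamma^n\|\pi^0)-D(\pi\|\pi^0)=\bigl[\Gamma^n(L)-\pi(L)\bigr]+h(U_n).
\label{e:split}
\end{equation}
In case (i) we have $L=0$, and the proof is complete. In case (ii) the bracket is a centered sample mean with variance $\sigma_1^2/n$. It contributes nothing to the bias, which gives the first limit. Since $\sqrt n\,h(U_n)\to0$ in mean square, the other two limits are those of the bracket multiplied by $\sqrt n$.
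\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:linear}]
Each $\ell_r$ is now an element of $T$ plus a constant. Hence $h(u+w)=h(u)$ for all $u,w\in V$ with $w\perp T$, and \eqref{e:flat} holds trivially. Stationarity at $r^*$ means $\pi^1(\psi)=\pi(\psi)$, that is, $\pi^1/\pi-1\perp T$. With $U_n:=(\Gamma^n-\pi^1)/\pi$ we therefore have $h(\Gamma^n/\pi-1)=h(U_n)$, and \eqref{e:decomp} gives
\[
\DMM(\Gamma^n\|\pi^0)-\DMM(\pi^1\|\pi^0)=\bigl[\Gamma^n(f_{r^*})-\pi^1(f_{r^*})\bigr]+h(U_n).
\]
Also $h(U_n)\le C\|U_n\|^2$ for a constant $C$. If $1+U_n\ge0$, this is \eqref{e:dom}. Otherwise $\|U_n\|^2\ge\min_z\pi(z)$, while $h(U_n)\le D(\Gamma^n\|\pi)$ is bounded.

The preceding proof now applies, the only change being the covariance of the Gaussian limit $W$. The vector $Y:=\ip{W}{\bar\psi}\in\R^d$ has covariance $\Sigma_{\pi^1}$, and $\Sigma_\pi$ is the Gram matrix of $\bar\psi$. So $\|\Pi W\|^2=Y^\tp\Sigma_\pi^{-1}Y$ has mean $\tr(\Sigma_{\pi^1}\Sigma_\pi^{-1})$.
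\end{IEEEproof}

\subsection{Interpretation of the assumptions}
\label{s:interp}

The two examples below are not used in the proofs. In both, $d=1$, $\pi^0$ is uniform on three letters, and $1,e_1,e_2$ is a basis for the functions on $\Z$. Both rely on one observation. If the lower bound of Lemma~\ref{t:quad} holds for two distinct lines, with projections $\Pi$ and $\Pi'$, then Fatou's lemma gives
\begin{equation}
\liminf_{n\to\infty}\E[n\,h(U_n)]\ge\half\E\max\bigl(\|\Pi W\|^2,\|\Pi'W\|^2\bigr)>\half .
\label{e:two}
\end{equation}
By \eqref{e:split}, the bias formula then fails.

\textit{A global argument is needed.} Let $f_r=(re_1+r^3e_2)/(1+r^4)$ and $r^*=0$. Then (A1) and (A3) hold, the maximizer at $\mu=\pi^0$ is unique, and the implicit function theorem supplies a smooth branch of stationary points. However, the substitution $r\mapsto1/r$ exchanges $e_1$ and $e_2$, so \eqref{e:two} applies. The stationary points near $r^*$ thus need not be global maximizers. Lemma~\ref{t:flat} is the step where uniqueness \textit{throughout} $B$ excludes such families.

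\textit{The reading of (A2) in part (ii).} As printed in \cite{uhmsv}, the uniqueness assumption refers to $\DMM(\mu\|\pi^1)$. The proof there uses it for the shifted class $\{f_r-f_{r^*}\}$, whose objective is $\mu(\ell_r)$. By Proposition~\ref{t:basic}, that is exactly our (A2).

Without the shift the statement would be false. Take
\[
f_r=r^2e_1+r(r^2-1)e_2-\Lambda_{\pi^0}(e_1),
\]
and define $\pi^1$ by $\log(\pi^1/\pi^0)=f_1=f_{-1}$. At $\mu=\pi^1$, the function $\mu(f_r)-\Lambda_{\pi^1}(f_r)$ is maximized only at $r=0$, where its second derivative is negative. It tends to $-\infty$ as $|r|\to\infty$, uniformly for $\mu$ near $\pi^1$. So the unshifted problem has a unique maximizer for all such $\mu$. Yet the twisted family passes through $\pi^1$ at $r=1$ and at $r=-1$ with distinct tangents, and \eqref{e:two} applies again.

\section{Conclusions}
\label{s:conc}

The bias, variance and limit law of the mismatched test statistic, under both hypotheses, follow from one convex function $h$. Its domination by Pearson's statistic turns weak convergence into convergence of all moments. Its vanishing in normal directions gives the quadratic expansion. The uniqueness assumption is used only to establish this vanishing, and for a linear class that step takes one line.

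\appendix

\subsection{Proof of Lemma~\ref{t:flat}}

\begin{IEEEproof}
For small $u\in V$, write $r(u)$ for $r(\mu)$ with $\mu=(1+u)\pi$.

\textit{Step 1: Near the origin $h$ is differentiable, with derivative $x\mapsto\ip{\ell_{r(u)}}{x}$ at $u$.}
By \eqref{e:h},
\[
\ip{\ell_{r(u)}}{x}\le h(u+x)-h(u)\le\ip{\ell_{r(u+x)}}{x},
\]
so it suffices to show that $\mu\mapsto\cpi^{r(\mu)}$ is continuous near $\pi$.

Let $\mu$ be so close to $\pi$ that every $\nu$ with $D(\mu\|\nu)\le D(\mu\|\pi)$ lies in $B$. This is possible by Pinsker's inequality $\|\mu-\nu\|_1^2\le2D(\mu\|\nu)$. Let $\mu_k\to\mu$, and let $\nu$ be a limit point of $\cpi^{r(\mu_k)}$. Optimality of $r(\mu_k)$ and lower semicontinuity of $D$ give
\begin{equation}
D(\mu\|\nu)\le D(\mu\|\cpi^r)\qquad\text{for all $r$.}
\label{e:opt}
\end{equation}
Taking $r=r^*$ shows that $\nu\in B$. Since $\nu$ is a limit of twisted distributions, $\inf_rD(\nu\|\cpi^r)=0$. This infimum is attained by (A2), so $\nu=\cpi^s$ for some $s$. Then \eqref{e:opt} and uniqueness give $s=r(\mu)$, which proves continuity.

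\textit{Step 2: $h$ vanishes in normal directions.}
Note first that $h(u)>0$ whenever $\Pi u\ne0$. Indeed, if $\theta^\tp\bar\psi=\Pi u$, then $t\mapsto\ip{1+u}{\ell_{r^*+t\theta}}$ has value $0$ and derivative $\|\Pi u\|^2$ at $t=0$.

Choose $\rho$ so that Step 1 applies wherever $\|u\|\le\rho$. Suppose that $h(w)>0$ for some $w\in V$ with $w\perp T$ and $\|w\|\le\rho$. Then $w\neq0$, so $S:=T\oplus\R w$ has dimension $d+1$. Let $K$ be the closed ball in $S$ of radius $\|w\|$ about the origin, and let $\partial K$ be its boundary sphere.

The only points of $\partial K$ with $\Pi u=0$ are $\pm w$. Hence $h>0$ on the compact hemisphere where $\ip{w}{u}\ge0$, and so $h(u)>\epsilon\ip{w}{u}$ there for some $\epsilon>0$. The same inequality holds on the rest of $\partial K$, where its right side is negative. The set
\[
A:=\{a\in S:\ h(u)>\ip{a}{u}\text{ for all }u\in\partial K\}
\]
is therefore nonempty. It is open in $S$ because $\partial K$ is compact.

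For $a\in A$, the function $h-\ip{a}{\cdot}$ is zero at the origin and positive on $\partial K$. Its minimum over $K$ is thus attained at an interior point $u$. By Step 1, $a=\Pi_S\ell_{r(u)}$, where $\Pi_S$ is the orthogonal projection onto $S$.

So the $C^1$ map $r\mapsto\Pi_S\ell_r$ from $\R^d$ covers a nonempty open subset of a $(d+1)$-dimensional space. This is impossible, because its image has measure zero: for every $m$, the image of a fixed cube lies in $m^d$ balls of radius $O(1/m)$, of total volume $O(1/m)$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{t:quad}}

\begin{IEEEproof}
Let $u\neq0$ be small, and write $v:=\Pi u$ and $w:=u-v$.

\textit{Lower bound.} Choose $\theta$ with $\theta^\tp\bar\psi=v$. By (A3), $|\theta|=O(\|u\|)$, so $\ell:=\ell_{r^*+\theta}=v+o(\|u\|)$. Expanding the identity $\pi(e^\ell)=1$ gives $\pi(\ell)=-\half\|v\|^2+o(\|u\|^2)$. Hence
\[
h(u)\ge\pi(\ell)+\ip{u}{\ell}=\half\|v\|^2+o(\|u\|^2).
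\]

\textit{Upper bound.} For small $x\in V$, \eqref{e:dom} gives
\[
h(x)\le\pi\bigl((1+x)\log(1+x)\bigr)=\half\|x\|^2+O(\|x\|^3).
\]
Put $\lambda:=\|u\|/\rho$. Then $h(w/\lambda)=0$ by \eqref{e:flat}, and convexity yields
\[
h(u)\le(1-\lambda)\,h\Bigl(\frac{v}{1-\lambda}\Bigr)+\lambda\,h\Bigl(\frac w\lambda\Bigr)
\le\half\|v\|^2+O(\|u\|^3).
\]
\end{IEEEproof}

\end{document}
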